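\documentclass[10pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\def\zz{{\bf Z}}
\def\ff{{\bf F}}
\def\qq{{\bf Q}}
\def\cc{{\bf C}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\sign{\operatorname{sign}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{The Four--Genus of Multiples of a Knot}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The 4--genus of knots is subadditive under connected sum, so one can define the {\it stable 4--genus}
$$g_{st}(K) = \lim_{n\to\infty} \frac{g_4(nK)}{n} = \inf_{n \ge 1} \frac{g_4(nK)}{n}.$$
Livingston introduced this invariant in~\cite{liv2}. He found knots for which it lies between $\frac12-\epsilon$ and $\frac12$, and he asked whether any knot satisfies $0<g_{st}(K)<\frac12$. For such a knot, some multiple $nK$ with $n\ge 3$ must have 4--genus less than $n/2$, although $2K$ is not slice. The question is therefore a relative of the old problem of finding torsion of order greater than two in the concordance group. As a weak substitute for a knot of order three, Livingston also asked for a knot with $g_4(3K)=1$ and $g_4(2K)\ge 2$.

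Later work gave upper bounds on the topological stable 4--genus of alternating knots~\cite{bl}, and Casson--Gordon lower bounds with applications to twist knots~\cite{il}. To our knowledge, no knot of infinite order has been shown to have stable 4--genus below $\frac12$, in either category. Here we answer both of Livingston's questions. The simplest of our examples has seven crossings.

\vskip.1in
\noindent{\bf Background and Summary of Results}

Our starting point is the main idea of~\cite{liv1}: questions about the multiples of an algebraic concordance class can be settled over finite fields, at a few primes read off from the Alexander polynomial. In particular, order four is detected at a prime $p\equiv 3 \bmod 4$ dividing the determinant, where the Witt group is $W(\ff_p) \cong \zz/4\zz$. If $w$ generates this group, then the least ranks of forms representing $w$, $2w$ and $3w$ are $1$, $2$ and $1$. This is the pattern that the second question asks for, so we look among knots of algebraic order four. The prime $p$ supplies the lower bounds. The matching surface comes from a symmetry of order three that permutes the summands of $3K$.

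Every surface that we construct is smooth, and every lower bound applies to locally flat surfaces. Thus the following theorems hold in both the smooth and the topological category.

\vskip.1in
\noindent{\bf Theorem.} {\it The knot $K=7_7$ satisfies $g_4(K)=1$, $g_4(2K)=2$ and $g_4(3K)=1$, and $\frac1{50}\le g_{st}(K)\le \frac13$.}
\vskip.1in

This knot was Levine's candidate for an element of order four in the concordance group, and it was proved to have infinite order in~\cite{ln}. It is the first member of an infinite family.

\vskip.1in
\noindent{\bf Theorem.} {\it There is an infinite set of knots of algebraic order four, linearly independent in the concordance group, each of which satisfies $g_4(2K)\ge2$, $g_4(3K)=1$ and $\frac1{50}\le g_{st}(K)\le\frac13$.}
\vskip.1in

The number three can be replaced by any odd prime. For suitable satellites, the resulting upper bound on the stable genus is as close to sharp as we wish.

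\vskip.1in
\noindent{\bf Theorem.} {\it Let $r$ be an odd prime, let $h$ be a positive multiple of $(r-1)/2$, and let $\epsilon>0$. There is a knot $K$ such that $g_4(nK)\ge nh$ for $0<n<r$, $g_4(rK)=(r-2)h$, and}
$$\left(1-\frac2r\right)h-\epsilon\ \le\ g_{st}(K)\ \le\ \left(1-\frac2r\right)h.$$
\vskip.05in

The case $r=3$ shows that $g_4(2K)-g_4(3K)$ can be arbitrarily large. Letting $r$ vary shows that the values of $g_{st}$ are dense modulo one, so they have no common denominator. We do not find the exact value of $g_{st}(7_7)$, and we do not decide whether $g_{st}$ takes arbitrarily small positive values.

The surfaces are assembled from tangles as in the bridge trisections of Meier and Zupan~\cite{mz}; a version with knotted singular points appears in~\cite{ck}. The new step is to take the tangles to be rotations of a single one, chosen so that the resulting knot has algebraic order four. Positivity of the stable genus comes from combining Gilmer's genus bound~\cite{gi1} with an argument of Livingston and Naik~\cite{ln}, and is close to the bounds in~\cite{il}. The use of companions with large signatures follows~\cite{liv2}.

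\vskip.1in
\noindent{\bf Outline} Section~\ref{review} collects the lower bounds that we need. The surfaces are constructed in Section~\ref{tangles}. Section~\ref{four} treats the knots of algebraic order four, and Section~\ref{prime} treats multiples by an arbitrary odd prime. In Section~\ref{example} we identify $7_7$ as a member of our family. The appendix recalls the definition of Casson--Gordon signatures and proves the form of Gilmer's bound that is used here.

\section{Review of bounds on the 4--genus}\label{review}

For a knot $K$ with Seifert matrix $V$, let $\sigma_K(\omega)$ be the signature of $(1-\omega)V+(1-\bar\omega)V^t$, and let $\Sigma_K$ be the double branched cover. The order of $H_1(\Sigma_K)$ is $\det(K)=|\det(V+V^t)|$. In the next theorem, the first statement is the Murasugi--Tristram bound and the second follows from Taylor's bound~\cite{ta}. For the locally flat versions see~\cite{po} and~\cite[Section 2]{lm}.

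\begin{theorem}\label{classical} Let $g=g_4(K)$.
\begin{enumerate}
\item $|\sigma_K(\omega)|\le 2g$ for each unit complex number $\omega$ with $\Delta_K(\omega)\ne0$.
\item The class of $V+V^t$ in $W(\qq)$ has a representative of rank at most $2g$.
\end{enumerate}
\end{theorem}

We apply the second statement at the primes used in~\cite{liv1} to detect order four. For $p$ odd, a rational form can be diagonalized as $[u_1,\ldots,u_k,pv_1,\ldots,pv_l]$, where the $u_i$ and $v_i$ are integers prime to $p$. The reductions of $[u_1,\ldots,u_k]$ and $[v_1,\ldots,v_l]$ define two {\it residue} homomorphisms $W(\qq)\to W(\ff_p)$. If $p\equiv3 \bmod 4$, then $W(\ff_p)$ is cyclic of order four, and its generators are the classes of odd rank.

\begin{theorem}\label{witt} Suppose that a prime $p\equiv3\bmod4$ has odd exponent in $\det(K)$. Then $g_4(nK)\ge1$ for $n$ odd, and $g_4(nK)\ge2$ for $n\equiv2\bmod4$.
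\end{theorem}

\begin{proof} In a diagonalization of $V+V^t$, the number $l$ is odd and $k+l$ is even. So both residues generate $W(\ff_p)$. If $n$ is odd, the residues for $nK$ are nonzero. If $n\equiv2\bmod4$, they are nonzero and of even rank, so any representative of the Witt class for $nK$ has $k\ge2$ and $l\ge2$. Now apply Theorem~\ref{classical}.
\end{proof}

Bounds that grow with $n$ will come from the Casson--Gordon signatures $\sigma(K,\chi)=\sigma_1\tau(K,\chi)\in\qq$ of~\cite{cg}. Here $\chi\in\Hom(H_1(\Sigma_K),\ff_p)$ and $p$ is an odd prime. We use three standard properties. For the first and third see~\cite{gi2, lit}, and for the second see~\cite[Sections 3 and 4]{ln} and the appendix.

\begin{theorem}\label{cgfacts} Casson--Gordon signatures satisfy the following.
\begin{enumerate}
\item $\sigma(K_1\#K_2,\chi_1\oplus\chi_2)=\sigma(K_1,\chi_1)+\sigma(K_2,\chi_2)$. Also, $\sigma(K,0)=0$ and $\sigma(K,-\chi)=\sigma(K,\chi)$.
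\item If $p$ has exponent one in $\det(K)$ and $\chi\ne0$, then $\sigma(K,\chi)$ lies in $\frac1p\zz$ but not in $\zz$.
\item Let $\eta$ be an unknotted curve having linking number zero with $K$, and let $\tilde\eta$ be a lift of it to $\Sigma_K$. Let $K'$ be the infection of $K$ along $\eta$ by a knot $J$, formed by replacing a neighborhood of $\eta$ with the exterior of $J$. Then $H_1(\Sigma_{K'})$ is naturally identified with $H_1(\Sigma_K)$, and
$$\sigma(K',\chi)=\sigma(K,\chi)+2\sigma_J(e^{2\pi i\chi(\tilde\eta)/p}).$$
\end{enumerate}
\end{theorem}

The following is a weak form of Gilmer's theorem~\cite{gi1}. A proof is given in the appendix.

\begin{theorem}\label{gilmer} Let $g=g_4(K)$, and let $D$ be the dimension of $\Hom(H_1(\Sigma_K),\ff_p)$. This space has a subspace $U$ of dimension at least $D/2-g$ such that $|\sigma(K,\chi)|\le 8g$ for all $\chi\in U$.
\end{theorem}

To choose characters in $U$ we use an observation from~\cite{ln}.

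\begin{lemma}\label{ones} A subspace of $\ff_p^N$ of dimension $d$ contains a vector with at least $d$ coordinates equal to $1$.
\end{lemma}

\begin{proof} Add the vectors of a basis in reduced echelon form.
\end{proof}

\section{Surfaces built from tangles}\label{tangles}

Let $B$ be the unit 3--ball. A {\it tangle with $k$ strings} is a union of $k$ disjoint oriented arcs properly embedded in $B$. If two tangles $X$ and $Y$ have the same oriented boundary, they determine an oriented link $X\cup -Y$ in $B\cup -B=S^3$.

\begin{theorem}\label{polygon} Let $X_1,\ldots,X_r$ be tangles with $k$ strings and the same oriented boundary, and set $X_{r+1}=X_1$. If each $K_i=X_i\cup-X_{i+1}$ is a knot, then $K_1\#\cdots\#K_r$ bounds a smooth surface of genus $(r-2)(k-1)/2$ in $B^4$.
\end{theorem}

\begin{proof} Write
$$S^4=\partial(B\times D^2)=(S^2\times D^2)\cup(B\times S^1).$$
Divide $S^1$ into $2r$ consecutive arcs $I_1,I_1',\ldots,I_r,I_r'$. Let $P\subset S^2$ be the common boundary of the tangles, and put
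$$G=(P\times D^2)\cup(X_1\times I_1)\cup\cdots\cup(X_r\times I_r).$$
After corners are rounded, $G$ is a smooth surface, properly embedded in the complement of the interiors of the $r$ disjoint 4--balls $B\times I_i'$.

Both $P\times D^2$ and $X_i\times I_i$ lie in the boundary of the oriented manifold $X_i\times D^2$. The orientation induced on $P\times D^2$ is independent of $i$, so these orientations combine to orient $G$.

The sphere $\partial(B\times I_i')$ consists of two copies of $B$ joined by the collar $S^2\times I_i'$. The surface $G$ meets these three pieces in $X_i$, $X_{i+1}$ and $P\times I_i'$. Hence the boundary components of $G$ are the knots $K_i$, up to a change of orientation convention that is the same for all $i$ and does not affect the statement.

The surface $G$ consists of $2k$ disks and $rk$ bands. It is connected, because the knot $K_1$ meets every disk. Its genus $g$ therefore satisfies $2-2g-r=2k-rk$, that is, $2g=(r-2)(k-1)$.

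Finally, choose $r-1$ disjoint arcs in $G$, the $i$th joining $K_i$ to $K_{i+1}$. The balls $B\times I_i'$, together with tubular neighborhoods of these arcs, form a smooth 4--ball in $S^4$. The complement of its interior is a smooth 4--ball. The part of $G$ in that complement has genus $g$ and is bounded by the connected sum.
\end{proof}

We now arrange that the $K_i$ are all the same. Let $r\ge 3$ be odd, and let $z_j$, $j\in\zz/2r\zz$, be equally spaced points in cyclic order on the equator of $\partial B$. Let $\rho$ be the rotation of $B$ through $2\pi/r$ about the polar axis, so that $\rho(z_j)=z_{j+2}$. Let $E$ be the tangle consisting of the $r$ parallel chords from $z_j$ to $z_{3-j}$, for $j$ odd.

\begin{definition} A tangle $X$ with $r$ strings is {\it admissible} if it has a string running from $z_j$ to $z_{3-j}$ for each odd $j$. For such a tangle set $K(X)=X\cup-\rho(X)$.
\end{definition}

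\begin{corollary}\label{upper} If $X$ is admissible, then $K(X)$ is a knot and $g_4(rK(X))\le(r-2)(r-1)/2$. In particular, $g_4(3K(X))\le1$ when $r=3$.
\end{corollary}

\begin{proof} The strings of $\rho(X)$ join $z_j$ to $z_{7-j}$. Following a string of $X$ and then a string of $-\rho(X)$ leads from $z_j$ to $z_{j+4}$. Since $r$ is odd, repeating this visits every odd index, so $K(X)$ is connected. Apply Theorem~\ref{polygon} with $X_i=\rho^i(X)$. The map that equals $\rho^i$ on both balls preserves orientation and carries $K(X)$ to $K_i$.
\end{proof}

We will need the homology of the double branched cover. Let $F$ be the double cover of $\partial B$ branched over the points $z_j$. It has genus $r-1$. The equatorial arc from $z_j$ to $z_{j+1}$ is covered by a simple closed curve $a_j\subset F$. The curves $a_j$ and $a_{j+1}$ meet transversely in one point, and all other pairs are disjoint. A full twist of the two endpoints $z_j$ and $z_{j+1}$ about each other lifts to the square of the Dehn twist along $a_j$.

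Since $r$ is odd, one of the two lifts of $\rho$ to $F$ has order $r$, and we denote it by $\rho$ as well. The quotient $F/\rho$ is a double cover of a sphere with two branch points, so it is a sphere. Consequently
\begin{equation}\label{norm}
1+\rho+\cdots+\rho^{r-1}=0\quad\text{on }H_1(F).
\end{equation}

Suppose that $X$ is obtained from $E$ by a sequence of full twists of adjacent endpoints. Then $X$ is admissible, and the double cover of $B$ branched over $X$ is a handlebody $H_X$. The kernel $L_X$ of $H_1(F)\to H_1(H_X)$ is a Lagrangian summand, and it is the image of $L_E$ under the corresponding product of squares of Dehn twists. The Mayer--Vietoris sequence gives
\begin{equation}\label{homology}
H_1(\Sigma_{K(X)})=H_1(F)/(L_X+\rho L_X).
\end{equation}

\section{Knots of algebraic order 4}\label{four}

In this section $r=3$. For $m\ge1$, let $Y_m$ be obtained from $E$ by giving the endpoints $z_2,z_3$ a total of $m$ full twists, and giving the endpoints $z_5,z_6$ one full twist of the same handedness. If the three chords of $E$ are viewed as the trivial braid, then $Y_m$ is the braid $\sigma_1^{2m}\sigma_2^2$, with its middle string oriented against the other two. From now on we write $K_m=K(Y_m)$.

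\begin{lemma}\label{det} $\det(K_m)=16m^2+4m+1$.
\end{lemma}

\begin{proof} By~(\ref{norm}), $H_1(F)$ is a module over $\zz[\zeta]$, where the primitive cube root of unity $\zeta$ acts as $\rho$. Let $e$ and $f$ be the classes of $a_1$ and $a_4$. Up to sign, the curves $a_3$, $a_5$, $a_6$, $a_2$ represent $\zeta e$, $\zeta^2e$, $\zeta f$, $\zeta^2f$, respectively. Thus $e\cdot f=e\cdot\zeta e=f\cdot\zeta f=0$, and $\kappa=e\cdot\zeta^2f$ equals $\pm1$. The relation $1+\zeta+\zeta^2=0$ then gives $e\cdot\zeta f=-\kappa$, so that
$$f\cdot\zeta^2e=\zeta f\cdot e=\kappa.$$
The intersection matrix of $e,f,\zeta e,\zeta f$ is unimodular. Hence $e$ and $f$ form a basis of $H_1(F)$ over $\zz[\zeta]$.

The two outer chords of $E$ are parallel to the equatorial arcs $z_1z_2$ and $z_4z_5$. So $a_1$ and $a_4$ bound disks in $H_E$, and $L_E=\zz e+\zz f$. Orient $F$ so that our Dehn twists act by $x\mapsto x+(x\cdot a)a$. The curve $a_2$ misses $a_4$ and $a_5$, and $a_5$ misses $a_1$. It follows that $L_{Y_m}$ is spanned by
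$$e+2m\kappa\zeta^2f\qquad\text{and}\qquad f+2\kappa\zeta^2e.$$
The subgroup $L_{Y_m}+\rho L_{Y_m}$ is the $\zz[\zeta]$--span of these two vectors. Its index is the norm of their determinant $1-4m\zeta$, which is $1+4m+16m^2$. The result follows from~(\ref{homology}).
\end{proof}

The next theorem is a quantitative form of the main result of~\cite{ln}.

\begin{theorem}\label{positive} Suppose that a prime $p\equiv3\bmod4$ has exponent one in $\det(K)$. There is a constant $c>0$ such that $g_4(nK\#J)\ge cn$ for all $n\ge1$ and all knots $J$ with determinant prime to $p$. If $p=3$, one can take $c=\frac1{50}$.
\end{theorem}

\begin{proof} Fix a nonzero character $\chi\colon H_1(\Sigma_K)\to\ff_p$, and put $f(a)=\sigma(K,a\chi)$. The characters for $nK\#J$ are identified with the vectors $x\in\ff_p^n$, and the corresponding signature is $\sum_if(x_i)$. Let $g=g_4(nK\#J)$. By Theorem~\ref{gilmer} and Lemma~\ref{ones}, there is a vector $x$ with $d\ge n/2-g$ coordinates equal to $1$ such that
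\begin{equation}\label{multiples}
\Big|\sum_if(ax_i)\Big|\le8g\qquad\text{for all }a\in\ff_p.
\end{equation}

By Theorem~\ref{cgfacts}, $f$ defines a nonzero function on the group $\Gamma=\ff_p^*/\{\pm1\}$. So there is a homomorphism $\psi\colon\Gamma\to\cc^*$ for which
$$b=\frac1{|\Gamma|}\sum_{a\in\Gamma}f(a)\overline{\psi(a)}\ne0.$$
Set $\psi(0)=0$. Multiplying the sum in~(\ref{multiples}) by $\overline{\psi(a)}$ and averaging over $\Gamma$ gives
$$|b|\,\Big|\sum_i\psi(x_i)\Big|\le8g.$$

Since $p\equiv3\bmod4$, the order of $\Gamma$ is odd, and $\psi$ never takes the value $-1$. Choose $\gamma\in[0,1)$ such that every value of $\psi$ has real part at least $-\gamma$. Then the real part of $\sum_i\psi(x_i)$ is at least
$$d-\gamma(n-d)\ \ge\ (1-\gamma)\frac n2-(1+\gamma)g.$$
Therefore
$$g\ \ge\ \frac{(1-\gamma)|b|}{16+2(1+\gamma)|b|}\;n.$$
If $p=3$, then $\Gamma$ is trivial and we can take $\gamma=0$. In this case $|b|=|f(1)|\ge\frac13$, so the coefficient of $n$ is at least $\frac1{50}$.
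\end{proof}

\begin{theorem}\label{family} If $m\equiv1\bmod3$, then $K_m$ has algebraic order four, $g_4(2K_m)\ge2$, $g_4(3K_m)=1$, and $\frac1{50}\le g_{st}(K_m)\le\frac13$.
\end{theorem}

\begin{proof} Write $4m=1+3a$. By Lemma~\ref{det}, $\det(K_m)=3+9a+9a^2$, in which the prime $3$ has exponent one. Theorem~\ref{witt} gives $g_4(2K_m)\ge2$ and $g_4(3K_m)\ge1$, and Theorem~\ref{positive} gives $g_{st}(K_m)\ge\frac1{50}$. Corollary~\ref{upper} gives $g_4(3K_m)\le1$, and hence $g_{st}(K_m)\le\frac13$.

Away from the roots of the Alexander polynomial we have $|3\sigma_{K_m}(\omega)|\le2$, so $\sigma_{K_m}(\omega)=0$. Thus the algebraic order of $K_m$ divides four~\cite{le, liv1}. It equals four because the residues at $3$ generate $W(\ff_3)$.
\end{proof}

\begin{corollary} There are integers $m_1, m_2,\ldots$, all congruent to $1$ modulo $3$, such that every nontrivial linear combination of the knots $K_{m_j}$ has positive stable 4--genus. In particular, these knots are linearly independent in the concordance group.
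\end{corollary}

\begin{proof} Given $m_1,\ldots,m_{j-1}$, choose a prime $p_j\equiv7\bmod12$ that divides none of the corresponding determinants. Since $p_j\equiv1\bmod3$, the polynomial $16m^2+4m+1$ has a simple root modulo $p_j$. Hence we can choose $m_j\equiv1\bmod3$ so that $p_j$ has exponent one in $\det(K_{m_j})$.

Up to sign, a nontrivial combination has the form $nK_{m_j}\#J$, where $n>0$ and $\det(J)$ is prime to $p_j$. Since $p_j\equiv3\bmod4$, Theorem~\ref{positive} applies to all of its positive multiples.
\end{proof}

\section{Multiples by an odd prime}\label{prime}

Now let $r$ be any odd prime, and fix a prime $p\equiv1\bmod r$. The polynomial in~(\ref{norm}) has all its roots in $\ff_p$, and $p$ does not divide its discriminant. As in~\cite{liv1}, this lets us split a form according to the factors of the polynomial.

\begin{lemma}\label{base} There is a tangle $X$, obtained from $E$ by full twists of adjacent endpoints, such that the reduction $\bar L_X$ of $L_X$ modulo $p$ is invariant under $\rho$. For this tangle,
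$$H_1(\Sigma_{K(X)};\ff_p)=H_1(F;\ff_p)/\bar L_X=H_1(H_X;\ff_p),$$
and this space has a basis $e_1,\ldots,e_{r-1}$ with $\rho e_j=\lambda_je_j$, where each $\lambda_j \in \ff_p^*$ has order $r$.
\end{lemma}

\begin{proof} By~(\ref{norm}), $H_1(F;\ff_p)$ is a direct sum of eigenspaces of $\rho$, with eigenvalues of order $r$. The eigenspaces for $\lambda$ and $\mu$ are orthogonal unless $\lambda\mu=1$. Choose one eigenvalue from each pair $\{\lambda,\lambda^{-1}\}$. The sum of the chosen eigenspaces is an invariant Lagrangian.

By a theorem of A'Campo~\cite{ac}, the Dehn twists along the curves $a_j$ generate the full symplectic group of $H_1(F;\ff_p)$ when $p$ is odd. Each twist acts with order $p$, so their squares also generate this group. The group acts transitively on Lagrangians, which gives $X$. The other statements follow from~(\ref{homology}).
\end{proof}

We also need companions with prescribed signatures; compare~\cite{cl}.

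\begin{lemma}\label{companion} If $\psi\colon\ff_p\to\zz$ satisfies $\psi(0)=0$ and $\psi(-x)=\psi(x)$, then there is a knot $J$ with $\sigma_J(e^{2\pi ix/p})=2\psi(x)$ for all $x$.
\end{lemma}

\begin{proof} The function $y=2-t-t^{-1}$ increases from $0$ to $4$ along the upper half of the unit circle. For positive integers $a$ and $b$, the polynomial $1+ay-by^2$ is the Alexander polynomial of a knot. It has exactly one positive root $y$, which is simple, and these roots are dense in the positive reals. If the root is less than $4$, the signature of the knot is $0$ before the root and $\pm2$ after it. Sums of such knots and their mirror images realize any even values at finitely many points of the open half circle.
\end{proof}

\begin{theorem}\label{general} Let $h=l(r-1)/2$ with $l\ge1$, and let $\epsilon>0$. There is a knot $K$ such that $g_4(nK)\ge nh$ for $0<n<r$, $g_4(rK)=(r-2)h$, and $(1-\frac2r)h-\epsilon\le g_{st}(K)\le(1-\frac2r)h$.
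\end{theorem}

\begin{proof} {\bf The knot.} Let $X$ be as in Lemma~\ref{base}, and let $\mu_1,\ldots,\mu_r$ be oriented meridians that freely generate $\pi_1(B-X)$. The lifts of the loops $\mu_i\mu_1^{-1}$ generate $H_1(H_X)$. So there are disjoint curves $\eta_1,\ldots,\eta_{r-1}$ in $B-X$, having linking number zero with $K(X)$, such that a lift of $\eta_j$ represents $e_j$. By changing crossings among these curves, we may assume that they form an unlink in $B$.

Infecting $X$ along each $\eta_j$ by a knot $J_j$ produces an admissible tangle $X'$. The knot $K(X')$ is obtained from $K(X)$ by infecting along $\eta_j\subset B$ by $J_j$, and along $\rho(\eta_j)\subset-B$ by the mirror image of $J_j$. The lifts of $\rho(\eta_j)$ represent $\pm\lambda_je_j$.

Let $K^0$ be the sum of $l$ copies of $K(X)$. Let $K$ be the result of performing this construction on each copy, with companions that may differ from copy to copy. By Corollary~\ref{upper},
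$$g_4(rK)\le l(r-2)(r-1)/2=(r-2)h,$$
which gives both upper bounds in the theorem.

Number the basis vectors, eigenvalues and companions of all $l$ copies by $j=1,\ldots,2h$. A character $\chi$ for $K$ is determined by its coordinates $x_j=\chi(e_j)$, which are arbitrary. By Theorem~\ref{cgfacts},
\begin{equation}\label{satellite}
\sigma(K,\chi)=\sigma(K^0,\chi)+2\sum_{j=1}^{2h}\Big(\sigma_{J_j}(e^{2\pi ix_j/p})-\sigma_{J_j}(e^{2\pi i\lambda_jx_j/p})\Big).
\end{equation}

\vskip.05in
\noindent{\bf The companions.} Since $r$ is odd, the $2r$ elements $\pm\lambda_j^a$ with $1\le a\le r$ are distinct. Define $\psi_j(\pm\lambda_j^a)=a$ for these $a$, and let $\psi_j$ vanish elsewhere. Put $\phi_j(x)=\psi_j(x)-\psi_j(\lambda_jx)$. Then
\begin{equation}\label{phi}
\phi_j(1)=r-1,\qquad -1\le\phi_j(x)\le r-1\quad\text{for all }x.
\end{equation}
Let $C=8h+\max_\chi|\sigma(K^0,\chi)|$. Choose an integer $b>\max(2r^2,rC)$, and then an integer $N>2h$ such that
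$$C+2rb^{2h}\le\epsilon\, b^N.$$
By Lemma~\ref{companion}, we can choose $J_j$ with $\sigma_{J_j}(e^{2\pi ix/p})=2(b^N+b^j)\psi_j(x)$.

\vskip.05in
\noindent{\bf The lower bounds.} Fix $n\ge1$ and let $g=g_4(nK)$. None of the lower bounds to be proved exceeds $nh$, so we may assume that $g\le nh$. A character for $nK$ is a vector $x=(x_{ij})$, with $1\le i\le n$ and $1\le j\le2h$. Set $s_j(x)=\sum_i\phi_j(x_{ij})$. By Theorem~\ref{gilmer} and~(\ref{satellite}), there is a subspace $U$ of dimension $d\ge nh-g$ such that
\begin{equation}\label{small}
\Big|\,b^N\sum_js_j(x)+\sum_jb^js_j(x)\Big|\le nC\qquad\text{for all }x\in U.
\end{equation}
By~(\ref{phi}), $|s_j(x)|\le nr$. So the second sum in~(\ref{small}) has absolute value at most $2nrb^{2h}$.

Suppose first that $n\le r$. The left side of~(\ref{small}) is a multiple of $b$ that is smaller than $b$, so it is zero. The second sum is then a multiple of $b^N$ of absolute value less than $b^N$, so it is zero too. Since $|s_j(x)|<b$, it follows that $s_j(x)=0$ for all $j$ and all $x\in U$.

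Let $d_j$ be the dimension of the projection of $U$ to the coordinates $x_{1j},\ldots,x_{nj}$. Lemma~\ref{ones} and~(\ref{phi}) give a vector $x\in U$ with $s_j(x)\ge rd_j-n$. Hence $d_j\le n/r$. If $n<r$, then $d=0$ and $g\ge nh$. If $n=r$, then $d\le2h$ and $g\ge(r-2)h$.

Now let $n$ be arbitrary, and choose $x\in U$ with at least $d$ of its $2hn$ coordinates equal to $1$. By~(\ref{phi}) and~(\ref{small}),
$$rd-2hn\ \le\ \sum_js_j(x)\ \le\ \frac{n(C+2rb^{2h})}{b^N}\ \le\ \epsilon n.$$
Thus $g\ge nh-d\ge n\big((1-\frac2r)h-\epsilon\big)$, as required.
\end{proof}

\begin{corollary} The values of the stable 4--genus are dense modulo one.
\end{corollary}

\begin{proof} For $h=l(r-1)/2$ we have $(1-\frac2r)h=h-l+\frac lr$. The fractions $l/r$ with $r$ an odd prime are dense modulo one.
\end{proof}

\section{The knot $7_7$}\label{example}

The tangle $Y_1$ has a diagram with four crossings, so $K_1=K(Y_1)$ has a diagram with eight. By Lemma~\ref{det}, its determinant is $21$. According to the knot tables~\cite{ki}, the knots with at most eight crossings and determinant $21$ are, up to mirror images, $7_7$, $8_5$, and the connected sums of a trefoil with $5_2$.

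We saw in the proof of Theorem~\ref{family} that the signature function of $K_1$ vanishes away from the roots of its Alexander polynomial. This rules out $8_5$, whose signature is $\pm4$. It also rules out the connected sums, since their Alexander polynomial $(t^2-t+1)(2t^2-3t+2)$ has simple roots on the unit circle, where the signature must jump. Hence $K_1$ is $7_7$ or its mirror image.

\begin{theorem} The knot $K=7_7$ satisfies $g_4(K)=1$, $g_4(2K)=2$, $g_4(3K)=1$, and $\frac1{50}\le g_{st}(K)\le\frac13$.
\end{theorem}

\begin{proof} The unknotting number of $7_7$ is one, so $g_4(K)\le1$ and $g_4(2K)\le2$. Everything else follows from Theorems~\ref{witt} and~\ref{family}.
\end{proof}

\appendix

\section{Background: Casson--Gordon signatures}

Let $M$ be zero surgery on $K$, and let $M_2$ be its double cover. Then $H_1(M_2)=\zz\oplus H_1(\Sigma_K)$, and the covering transformation acts on the two summands by $1$ and $-1$. A character $\chi$ on $H_1(\Sigma_K)$ with values in $\zz/p^e\zz$ gives a homomorphism
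$$H_1(M_2)\to\zz\times\zz/p^e\zz\subset\cc(t)^*,$$
where the two generators are sent to $t$ and $e^{2\pi i/p^e}$. For some $s\ge 1$, the union of $s$ copies of $M_2$ bounds a 4--manifold $W$ over $\zz\times\zz/p^e\zz$. One sets
$$\sigma(K,\chi)=\frac1s\big(\sigma_1(W)-\sign(W)\big).$$
Here the integer $\sigma_1(W)$ is the average of the two one-sided signatures at $t=1$ of the intersection form on $H_2(W;\cc(t))$. The result does not depend on $W$, which may be a topological manifold, and it is unchanged if $\zz/p^e\zz$ is included in a larger cyclic $p$--group. See~\cite{cg, lit}.

Modulo $\zz$, this construction defines a homomorphism on $\Omega_3(\zz\times\zz/p\zz)\cong\zz/p\zz$. Its value on the lens space $L(p,1)$, with the standard character, is $\pm2/p$, so it is injective. The bordism class of $M_2$ is measured by the self-linking number of $\chi$, which is nonzero under the hypotheses of Theorem~\ref{cgfacts}(2). This is the argument for that statement in~\cite{ln}.

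\begin{proof}[Proof (Theorem~\ref{gilmer})] Let $G\subset B^4$ be a locally flat surface of genus $g$ bounded by $K$. It has a normal bundle~\cite{fq}, and its exterior $Y$ has $H_1(Y)=\zz$ and Euler characteristic $2g$. Trivialize the normal circle bundle as $G\times S^1$ so that $H_1(G\times\{1\})$ maps to zero in $H_1(Y)$. Choose a handlebody $H$ with boundary $G\cup D^2$, and let
$$Z=Y\cup_{G\times S^1}(H\times S^1).$$
Then $\partial Z=M$, the map $H_1(M)\to H_1(Z)$ is an isomorphism, and $Z$ has Euler characteristic $2g$. By duality $b_3(Z)=0$, so $b_2(Z)=2g$.

Let $Z_2$ and $Z_\infty$ be the double and infinite cyclic covers of $Z$, and let $T$ generate the covering group of $Z_\infty$. By the Wang sequence, $T-1$ acts surjectively on $H_1(Z_\infty)$. This has two consequences. First, $H_1(Z_\infty;\ff_p)$ is a finitely generated torsion module over $\ff_p[T^{\pm1}]$, so it is finite. Second, $T^2-1$ acts surjectively modulo $2$, so $H_1(Z_2)$ is the sum of $\zz$ and a finite group. It follows that $b_3(Z_2)=0$ and $b_2(Z_2)=4g$.

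\vskip.05in
\noindent{\bf The subspace.} Localize all homology groups at $p$, and use a minus sign to denote the $(-1)$--eigenspace of the covering involution. The group $A=H_1^-(M_2)$ is the $p$--primary part of $H_1(\Sigma_K)$. The group $A'=H_1^-(Z_2)$ is finite, and $H^2_-(Z_2)$ has rank $b_2(Z_2)-b_2(Z)=2g$. Let $I$ and $P$ be the image and kernel of the map $A\to A'$. Set $U=\Hom(I,\ff_p)$, regarded as a space of characters on $A$, and let $d=\dim U$.

Poincar\'e duality identifies $P$ with the image of the restriction map $H^2_-(Z_2)\to H^2_-(M_2)$. By the universal coefficient theorem, on torsion subgroups this map is the Pontryagin dual of $A\to A'$. So the image of the torsion subgroup is dual to $I$, and it is generated by $d$ elements. Hence $P$ is generated by $2g+d$ elements, and $A$ is generated by $2g+2d$ elements. This proves that $d\ge D/2-g$.

\vskip.05in
\noindent{\bf The inequality.} Each $\chi\in U$ extends from $I$ to a homomorphism $A'\to\zz/p^e\zz$ for some $e$, and so to $H_1(Z_2)$. Thus $\sigma(K,\chi)=\sigma_1(Z_2)-\sign(Z_2)$.

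Let $\tilde Z\to Z_\infty$ be the associated cover of degree $p^e$. The module $\ff_p[\zz/p^e\zz]$ has a finite filtration whose quotients are trivial modules. Since $H_1(Z_\infty;\ff_p)$ is finite, so is $H_1(\tilde Z;\ff_p)$. The finitely generated $\zz[t^{\pm1}]$--module $H_1(\tilde Z)$ therefore has finite reduction modulo $p$. By Nakayama's lemma at the prime ideal $(p)$, it is a torsion module. It follows that $H_1(Z_2;\cc(t))=0$.

With $\cc(t)$ coefficients, $H_0(Z_2)$ and $H_0(M_2)$ also vanish. Hence $H_1(Z_2,M_2)=0$, and $H_3(Z_2)=0$ by duality. So the dimension of $H_2(Z_2;\cc(t))$ equals the Euler characteristic of $Z_2$, which is $4g$. Thus $|\sigma_1(Z_2)|\le4g$. Also $|\sign(Z_2)|\le b_2(Z_2)=4g$, and so $|\sigma(K,\chi)|\le8g$.
\end{proof}

\end{document}
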